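\documentclass[11pt, a4paper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[left=3cm, right=2.5cm, top=2.5cm, bottom=3.5cm]{geometry}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathcal{C}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\proj}{proj}

\title{A short proof of the extension theorem for one half of a twin building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A twin building, in the sense of Ronan and Tits, consists of two buildings linked by a relation that behaves like opposition in a spherical building. The basic examples come from Kac--Moody groups.

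Tits' extension theorem \cite[Theorem 4.1.2]{Ti74} recovers a thick spherical building from the residues of rank at most $2$ around one chamber, and in \cite{Ti92} he conjectured an analogue for $2$-spherical twin buildings. M\"uhlherr and Ronan \cite{MR95} established it under a connectedness hypothesis known as Condition (co), which Bischof and M\"uhlherr \cite{BM23} relaxed to wall-connectedness. Some hypothesis is necessary, since Bischof has found counterexamples of type $(4,4,4)$ \cite[Theorem 8.4]{Bi25}.

What holds in general is that a local isometry extends to one of the two halves. This is the theorem of Bischof, Chosson and M\"uhlherr \cite{BCM23}. We give a shorter proof of it, which starts from the axioms of a twinning and quotes no result about twin buildings.

\subsection*{The main result}

Let $(W,S)$ be a Coxeter system which is \textit{$2$-spherical}, meaning that any two elements of $S$ generate a finite group. For a chamber $x$ of a building of type $(W,S)$ and $J \subseteq S$, let $R_J(x)$ be the $J$-residue containing $x$, and let $E_n(x)$ be the union of the $R_J(x)$ with $|J| \leq n$. A twin building has two sets of chambers $\C_+$ and $\C_-$, its \textit{halves}. It is \textit{thick} if all its panels have at least three chambers. An \textit{isometry} between sets of chambers of two twin buildings is a bijection respecting signs, Weyl distances and codistances.

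\medskip
\noindent
\textbf{Main result} (\cite{BCM23})\textbf{:} Let $\Delta$ and $\Delta'$ be thick twin buildings of the same $2$-spherical type, with halves $\C_\pm$ and $\C'_\pm$. If $(c_+,c_-) \in \C_+ \times \C_-$ and $(c_+',c_-') \in \C_+' \times \C_-'$ are pairs of opposite chambers, then every isometry
\[ \phi: E_2(c_+) \cup \{c_-\} \to E_2(c_+') \cup \{c_-'\} \]
is the restriction of an isometry
\[ \psi: \C_+ \cup E_2(c_-) \to \C_+' \cup E_2(c_-'). \]

\medskip
\noindent
The following remarks relate our proof to earlier work.

\smallskip
\noindent
\textbf{1.} Tits sketched a proof of a somewhat weaker statement in \cite{Ti89/90} and \cite{Ti92}, and later reported a gap in it \cite[2.8]{Ti97/98}. Ronan obtained the result under Condition (co) \cite[(7.5)]{Ro00}. The general case goes back to unpublished work of Chosson \cite{Ch00} and M\"uhlherr \cite{Mu97}, on which \cite{BCM23} is based. We know of no other published proof.

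\smallskip
\noindent
\textbf{2.} Following Tits, both \cite{BCM23} and the present note carry $\phi$ through $\C_+$ along a $\pi$-retraction. Each chamber opposite $c_-$ then yields a local isometry at $c_-$, and the difficulty is to show that these are all equal. In \cite{BCM23} this takes a second kind of retraction (the $\omega$-retractions), the systems of local isometries and the isometries of $\C_+$ which these define, a comparison of the two retractions along $\omega$-galleries, and two lemmas on chains of chambers opposite $c_-$. We replace all of this by one induction within the original system (Proposition \ref{descent}) and a short corollary. Twin apartments are not used.

In addition, \cite{BCM23} imports from \cite{Ro00} the results which allow one to move local isometries at all. We prove what is needed in Section \ref{isometries}. The main point there is that a closed gallery in a residue of rank $2$ can be traded for a shorter one in the other half (Proposition \ref{closed}). Beyond elementary facts on buildings we quote only Propositions \ref{simplyconnected} and \ref{rigidity}, two classical results which \cite{BCM23} also uses.

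\smallskip
\noindent
\textbf{3.} Besides Tits' strategy, we borrow two ideas from \cite[Sections 5 and 6]{BCM23}. One is to compare chambers opposite $c_-$ by descending to them from a common chamber. The other is to obtain agreement on panels by induction and then to apply rigidity. The results of Section \ref{isometries} on twinned pairs are variants of (6.2), (6.4), (6.6) and (6.7) in \cite{Ro00}, while Lemma \ref{retraction} and the last step in the proof of Theorem \ref{main} correspond to (7.1) and (7.4) there. Passing between adjacent chambers by way of a common opposite is a classical device from the spherical case. Our description of Tits' sketch and of \cite{Ro00}, \cite{Ch00}, \cite{Mu97} relies on \cite{BCM23}, and we claim no priority for the proofs of these local statements.

\section{Preliminaries}

\subsection*{Coxeter systems and buildings}

The facts in this subsection can be found in \cite[Chapters 2 and 5]{AB08}. Let $\ell$ be the length function of $(W,S)$. If $J \subseteq S$ and $\langle J \rangle$ is finite, its longest element $r_J$ satisfies $r_J^2 = 1$ and $\ell(r_Ju) = \ell(r_J) - \ell(u)$ for $u \in \langle J \rangle$. If $\ell(vs) > \ell(v)$ for all $s \in J$, then $\ell(vu) = \ell(v) + \ell(u)$ for all $u \in \langle J \rangle$.

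Consider a building of type $(W,S)$ with Weyl distance $\delta$. We write $x \sim_s y$ if $\delta(x,y) \in \{1,s\}$. A \textit{gallery} is a sequence $(x_0,\ldots,x_n)$ of chambers with $x_{i-1} \sim_{s_i} x_i$ for suitable $s_i \in S$. For $v \in W$ we denote by $D_v(x)$ the non-empty set of all chambers $a$ of this building with $\delta(x,a) = v$.

\begin{enumerate}[label=(B\arabic*), leftmargin=*]
\item Let $s_1 \cdots s_n$ be a reduced expression of $w$. Then $\delta(x,y) = w$ if and only if there is a gallery $(x = x_0,\ldots,x_n = y)$ with $\delta(x_{i-1},x_i) = s_i$ for all $i$. The galleries arising in this way are exactly the minimal ones.

\item A $J$-residue $R$ is a building of type $(\langle J \rangle, J)$ and contains all minimal galleries between its chambers. For each chamber $b$ there is a \textit{gate} $q \in R$ such that every chamber of $R$ is joined to $b$ by a minimal gallery through $q$. Moreover, $R_J(x) \cap R_K(x) = R_{J \cap K}(x)$.

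\item Each chamber $c$ lies in an apartment: there is a map $\alpha_c$ from $W$ to the set of chambers with $\alpha_c(1) = c$ and $\delta(\alpha_c(v),\alpha_c(w)) = v^{-1}w$.
\end{enumerate}

\subsection*{Simple connectedness and rigidity}

\begin{proposition}\label{simplyconnected}
Two galleries of a building with the same first and last chambers are related by finitely many moves of the following kind: a subgallery lying in a residue of rank at most $2$ is replaced by a gallery in that residue with the same first and last chambers.
\end{proposition}
\begin{proof}
See \cite[Theorem (4.3)]{Ro89}.
\end{proof}

\begin{proposition}\label{rigidity}
Let $R,R'$ be thick buildings of type $(\langle J \rangle,J)$ with $\langle J \rangle$ finite, and let $x,p \in R$ satisfy $\delta(x,p) = r_J$. Two isometries $R \to R'$ which agree at $p$ and on all panels containing $x$ are equal.
\end{proposition}
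\begin{proof}
See \cite[Theorem 4.1.1]{Ti74} or \cite[Section 5.9]{AB08}.
\end{proof}

\section{Twin buildings}

\begin{convention}
From now on $\Delta$ and $\Delta'$ are thick twin buildings of $2$-spherical type $(W,S)$, with chamber sets $\C = \C_+ \cup \C_-$ and $\C' = \C_+' \cup \C_-'$. All Weyl distances and codistances are denoted by $\delta$. The sets $R_J(x)$, $E_n(x)$ and $D_v(x)$ are formed in the half containing $x$. The letters $J,K,L$ always denote subsets of $S$ with \emph{at most two elements}.
\end{convention}

\subsection*{Codistances}

We recall the axioms. For chambers $c,x$ in different halves, $w = \delta(c,x)$ and $s \in S$:
\begin{enumerate}[label=(Tw\arabic*), leftmargin=*]
\item $\delta(x,c) = w^{-1}$;
\item if $\ell(ws) < \ell(w)$, then $\delta(c,a) = ws$ for all $a \in D_s(x)$;
\item $\delta(c,a) = ws$ for some $a \in D_s(x)$.
\end{enumerate}
The chambers $c,x$ are \textit{opposite} if $w = 1$, and $c\op$ is the set of chambers opposite $c$.

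\begin{lemma}\label{codistance}
Let $c,x$ lie in different halves, let $w = \delta(c,x)$ and let $v \in W$.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item We have $\delta(c,a) = wv$ for some $a \in D_v(x)$.
\item If $\ell(wv) = \ell(w) - \ell(v)$, then $\delta(c,a) = wv$ for all $a \in D_v(x)$.
\item We have $D_v(x) \subseteq c\op$ if and only if $v = \delta(x,c)$.
\item We have $\{ \delta(c,a) \mid a \in R_J(x) \} = w\langle J \rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) and (b), apply (Tw3) and (Tw2) respectively along a reduced expression of $v$. Together they give (c). In (d), the inclusion $\supseteq$ follows from (a), and it suffices to check the other one for $J = \{s\}$. In that case some chamber of the panel realises the longer of $w$ and $ws$, and by (Tw2) all the others realise the shorter one.
\end{proof}

With this notation let $R = R_J(x)$, and choose $z \in R$ such that $\delta(c,z)$ is the longest element of $w\langle J \rangle$. By (b) we have $\delta(c,a) = \delta(c,z)\delta(z,a)$ for all $a \in R$. Hence $z$ is unique, and we write $z = \proj_R c$.

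\subsection*{Opposite residues}

Let $x,y$ be opposite chambers. The residues $R = R_J(x)$ and $T = R_J(y)$ are then called \textit{opposite}. By Lemma \ref{codistance}(d), all codistances between them lie in $\langle J \rangle$. So for $a \in R$ and $b \in T$ the conditions $a = \proj_R b$, $\delta(a,b) = r_J$ and $b = \proj_T a$ are equivalent. In particular, the two projections are mutually inverse bijections between $R$ and $T$. For arbitrary $a \in R$ and $b \in T$ we have
\begin{equation}\label{formula}
\delta(b,a) = r_J\,\delta(\proj_R b, a) \qquad \text{and} \qquad \delta(a,b) = r_J\,\delta(\proj_T a, b).
\end{equation}
If $R$ and $T$ are panels, each chamber of $R$ is thus opposite all chambers of $T$ but one. By thickness, \emph{any two chambers of a panel have a common opposite in each opposite panel}.

\begin{lemma}\label{residues}
Let $R,T$ and $R',T'$ be pairs of opposite $J$-residues of $\Delta$ and $\Delta'$, and let $h: R \to R'$ be an isometry. For each $b \in T$ there is exactly one chamber $k(b) \in T'$ with $\delta(h(a),k(b)) = \delta(a,b)$ for all $a \in R$. The map $k: T \to T'$ is an isometry.
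\end{lemma}
\begin{proof}
Put $p = \proj_R b$. The condition for $a = p$ forces $k(b) = \proj_{T'} h(p)$, and by \eqref{formula} this chamber satisfies it for all $a$. Thus $k$ is a composite of bijections. For $b_1 \in T$ we get $r_J\delta(b,b_1) = \delta(p,b_1) = \delta(h(p),k(b_1)) = r_J\delta(k(b),k(b_1))$.
\end{proof}

\subsection*{$\pi$-retractions}

Given $c \in \C$, fix $\alpha_c$ as in (B3) and put $\pi_c(x) := \alpha_c(\delta(c,x))$ for $x$ in the other half.

\begin{lemma}\label{retraction}
The map $\pi_c$ sends $c\op$ to $c$, preserves each relation $\sim_s$, and satisfies $\pi_c(x) \in x\op$ for all $x$.
\end{lemma}
\begin{proof}
The first assertion is clear and the second follows from Lemma \ref{codistance}(d). For $v = \delta(c,x)$ we have $\pi_c(x) \in D_v(c) \subseteq x\op$ by Lemma \ref{codistance}(c).
\end{proof}

\section{Isometries}\label{isometries}

\subsection*{Local isometries and twinned pairs}

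A \textit{local isometry at $x \in \C$} is a map $h: E_2(x) \to \C'$ which restricts to an isometry $R_J(x) \to R_J(h(x))$ for every $J$. The first lemma serves only to match this notion with the wording of the main result.

\begin{lemma}\label{local}
The local isometries at $x$ are precisely the isometries from $E_2(x)$ onto sets of the form $E_2(x')$ with $x' \in \C'$.
\end{lemma}
\begin{proof}
Let $a \in R_J(x)$ and $b \in R_K(x)$. The gate of $R_J(x)$ for $b$ lies on a minimal gallery from $x$ to $b$, hence in $R_K(x)$. So some minimal gallery from $a$ to $b$ consists of a gallery in $R_J(x)$ followed by one in $R_K(x)$. By (B1), a local isometry $h$ at $x$ preserves $\delta(a,b)$. It is therefore an isometry onto $E_2(h(x))$.

Conversely, let $h: E_2(x) \to E_2(x')$ be an isometry and put $e = h(x)$. Then $E_2(x') \subseteq E_2(e)$, and we need equality. This is clear if $|S| \leq 2$ or $e = x'$. Otherwise $w = \delta(e,x')$ involves one or two generators. Let $v$ be a product of two or one further generators, so that $wv$ involves three. Then $D_v(x')$ lies in $E_2(x')$ and in $D_{wv}(e)$, hence outside $E_2(e)$, a contradiction.
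\end{proof}

Let $h,k$ be local isometries at opposite chambers $x,y$. We call $(h,k)$ a \textit{twinned pair at $(x,y)$} if
\[ \delta(h(a),k(b)) = \delta(a,b) \qquad \text{for all } J \text{ and all } a \in R_J(x),\ b \in R_J(y). \]
Here $x$ may have either sign, and $(k,h)$ is then a twinned pair at $(y,x)$. For a local isometry $h$ at $x$, a pair $(b,b') \in x\op \times h(x)\op$ is \textit{$h$-admissible} if $\delta(h(a),b') = \delta(a,b)$ for all $a \in E_2(x)$.

\begin{lemma}\label{twin}
Let $h$ be a local isometry at $x$ and let $(y,y')$ be $h$-admissible. Then there is a unique local isometry $k$ at $y$ such that $k(y) = y'$ and $(h,k)$ is twinned.
\end{lemma}
\begin{proof}
By Lemma \ref{residues} there is exactly one possible restriction $k_J: R_J(y) \to R_J(y')$ for each $J$, and admissibility gives $k_J(y) = y'$. If $L \subseteq J$, then $k_J$ maps $R_L(y)$ onto $R_L(y')$, so it extends $k_L$ by uniqueness. Since $R_J(y) \cap R_K(y) = R_{J \cap K}(y)$, the maps $k_J$ fit together.
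\end{proof}

\begin{lemma}\label{partner}
Let $(h,k)$ be a twinned pair at $(x,y)$ and let $b \in E_2(y) \cap x\op$. Then $(b,k(b))$ is $h$-admissible.
\end{lemma}
\begin{proof}
Choose $J$ with $b \in R_J(y)$. Fix $K$ and put $L = J \cap K$. We claim that some $b_1 \in R_L(y)$ satisfies $\delta(a,b_1) = \delta(a,b)$ for all $a \in R_K(x)$. Indeed, let $p = \proj_{R_K(x)} b$ and $b_1 = \proj_{R_K(y)} p$. Both $b$ and $b_1$ project to $p$, so the codistances agree by \eqref{formula}. Moreover, $r_K\delta(b_1,y) = \delta(p,y) \in \delta(p,b)\langle J \rangle = r_K\langle J \rangle$. Hence $b_1 \in R_J(y) \cap R_K(y) = R_L(y)$.

The chamber $k(b) \in R_J(k(y))$ is opposite $h(x)$. So the same claim in $\Delta'$ yields $b_1' \in R_L(k(y))$ with $\delta(h(a),b_1') = \delta(h(a),k(b))$ for all $a \in R_K(x)$. For $a \in R_L(x) \subseteq R_J(x)$ we obtain
\[ \delta(h(a),b_1') = \delta(h(a),k(b)) = \delta(a,b) = \delta(a,b_1). \]
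Thus $b_1' = k(b_1)$, by the uniqueness in Lemma \ref{residues} for the $L$-residues. For all $a \in R_K(x)$ it follows that $\delta(h(a),k(b)) = \delta(h(a),k(b_1)) = \delta(a,b_1) = \delta(a,b)$.
\end{proof}

\subsection*{Galleries of twinned pairs}

For local isometries $h$ at $x$ and $h_1$ at $x_1$ we write $h \sim_s h_1$ if $x \sim_s x_1$ and if $h,h_1$ agree on $R_J(x) = R_J(x_1)$ for every $J$ containing $s$. This is an equivalence relation, and we apply it to twinned pairs componentwise. If $(h,k)$ and $(h_1,k_1)$ are twinned pairs at $(x,y)$ and $(x_1,y_1)$, the uniqueness in Lemma \ref{residues} shows that
\begin{equation}\label{adjacent}
h \sim_s h_1, \quad y \sim_s y_1, \quad k(y) \sim_s k_1(y_1) \qquad \Longrightarrow \qquad k \sim_s k_1.
\end{equation}

\begin{proposition}\label{closed}
Let $(h_0,k_0) \sim_{s_1} \cdots \sim_{s_n} (h_n,k_n)$ be twinned pairs at $(x_0,y_0), \ldots, (x_n,y_n)$, where $s_1,\ldots,s_n \in J$. If $x_n = x_0$, then $h_n = h_0$.
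\end{proposition}
\begin{proof}
All $h_i$ agree on $R_J(x_0)$, and all $k_i$ have the same restriction $g$ to $T = R_J(y_0)$. By Lemma \ref{partner}, the pair $(b,g(b))$ is $h_i$-admissible whenever $b \in T \cap x_i\op$. We use induction on $n$, for both signs at once. The case $n = 0$ is trivial.

Let $n = 1$. Each panel containing $x_0$ lies in some $R_K(x_0)$ with $s_1 \in K$, so $h_0$ and $h_1$ agree on $E_1(x_0)$. Now let $K$ be arbitrary and put $p = \proj_{R_K(x_0)} y_0$. Then $\delta(x_0,p) = r_K$ by \eqref{formula}. As $(y_0,g(y_0))$ is admissible for $h_0$ and for $h_1$, both maps send $p$ to the projection of $g(y_0)$ onto $R_K(h_0(x_0))$. By Proposition \ref{rigidity} they agree on $R_K(x_0)$.

Let $n \geq 2$. In the $s_1$-panel of $y_0$ choose a chamber $d$ opposite both $x_0$ and $x_1$, and put $d_i = \pi_d(x_i)$. By Lemma \ref{retraction} we have $d_{i-1} \sim_{s_i} d_i$, $d_i \in T \cap x_i\op$ and
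\[ d_0 = d_1 = d_n = d. \]
Lemma \ref{twin} provides a twinned pair $(l_i,h_i)$ at $(d_i,x_i)$ with $l_i(d_i) = g(d_i)$, and $l_{i-1} \sim_{s_i} l_i$ by \eqref{adjacent}. Apply the induction hypothesis to these pairs, first for the indices $0,1$ and then for the indices $1,\ldots,n$. This gives $l_0 = l_1 = l_n$. So $h_0$ and $h_n$ are both twinned with $l_0$. They agree at $x_0$, and are therefore equal by Lemma \ref{twin}.
\end{proof}

\begin{lemma}\label{step}
Let $(h,k)$ be a twinned pair at $(x,y)$, and let $x_1 \sim_s x$ and $y_1 \sim_s y$ be opposite each other. Then there is exactly one twinned pair $(h_1,k_1) \sim_s (h,k)$ at $(x_1,y_1)$.
\end{lemma}
\begin{proof}
Two such pairs are related by $\sim_s$, so they coincide by Proposition \ref{closed} applied to each component. If $x_1 = x$, then Lemmas \ref{partner} and \ref{twin} give a twinned pair $(h,k_1)$ at $(x,y_1)$ with $k_1(y_1) = k(y_1)$, and $k_1 \sim_s k$ by \eqref{adjacent}. The case $y_1 = y$ is symmetric. In general, choose $d \sim_s y$ opposite both $x$ and $x_1$, and pass from $(x,y)$ through $(x,d)$ and $(x_1,d)$ to $(x_1,y_1)$.
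\end{proof}

\section{Constructing the isometry}

Let $c_\pm$, $c_\pm'$ and $\phi$ be as in the main result, and put $\pi = \pi_{c_-}$. By Lemma \ref{local}, the restriction $h$ of $\phi$ to $E_2(c_+)$ is a local isometry at $c_+$. The pair $(c_-,c_-')$ is $h$-admissible, so Lemma \ref{twin} gives a twinned pair $(h,k)$ at $(c_+,c_-) = (c_+,\pi(c_+))$ with $k(c_-) = c_-'$.

\begin{lemma}\label{system}
There are twinned pairs $(h_x,k_x)$ at $(x,\pi(x))$, for $x \in \C_+$, such that $(h_{c_+},k_{c_+}) = (h,k)$ and such that $x \sim_s a$ implies $(h_x,k_x) \sim_s (h_a,k_a)$. The map $\psi_+: x \mapsto h_x(x)$ is an isometry $\C_+ \to \C_+'$ which extends every $h_x$.
\end{lemma}
\begin{proof}
If $x \sim_s a$, then Lemmas \ref{retraction} and \ref{step} move any twinned pair at $(x,\pi(x))$ to one at $(a,\pi(a))$. By uniqueness, this step has no effect if $a = x$, and the step from $a$ to $x$ reverses it. By Proposition \ref{closed}, applied to each component, moving around a closed gallery in a residue of rank at most $2$ has no effect. Hence two galleries in such a residue with the same first and last chambers have the same effect. By Proposition \ref{simplyconnected}, the pair $(h_x,k_x)$ obtained by moving $(h,k)$ from $c_+$ to $x$ does not depend on the gallery used. This proves the first assertion.

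If $a \in R_J(x)$, a gallery from $x$ to $a$ in $R_J(x)$ shows that $h_x(a) = h_a(a) = \psi_+(a)$. So $\psi_+$ extends every $h_x$, and in particular it maps each $s$-panel bijectively onto an $s$-panel. By (B1) it preserves Weyl distances. Its image is closed under adjacency and is therefore all of $\C_+'$.
\end{proof}

\begin{proposition}\label{descent}
Let $z \in \C_+$, put $w = \delta(c_-,z)$, and let $v \in W$ satisfy $\ell(wv) = \ell(w) - \ell(v)$. Then $k_x$ is the same map for all $x \in D_v(z)$.
\end{proposition}
\begin{proof}
Throughout, $x$ ranges over $D_v(z)$. By Lemma \ref{codistance}(b), the chamber $y = \pi(x)$ does not depend on $x$. We use induction on $\ell(v)$ and may assume $v \neq 1$. We have to show, for each $K$, that the maps $k_x$ agree on $R_K(y)$.

\smallskip
\noindent
\textit{Case 1: $\ell(vt) < \ell(v)$ for some $t \in K$.} Since $\ell(wvt) \leq \ell(wv) + 1 = \ell(w) - \ell(vt)$, the element $vt$ satisfies the hypothesis as well. Each $x$ satisfies $x \sim_t a$ for some $a \in D_{vt}(z)$, and then $k_x = k_a$ on $R_K(y)$. By induction, $k_a$ does not depend on $a$.

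\smallskip
As $v \neq 1$, every $s \in S$ belongs to a set $K$ covered by Case 1. So the maps $k_x$ agree on $E_1(y)$. In particular, $y' = k_x(y)$ does not depend on $x$. Put $z' = \psi_+(z)$. Every $x$ is opposite $y$ and every $\psi_+(x)$ is opposite $y'$. Since $\psi_+$ maps $D_v(z)$ onto $D_v(z')$, Lemma \ref{codistance}(c) gives
\[ \delta(z,y) = v = \delta(z',y'). \]

\noindent
\textit{Case 2: $\ell(vt) > \ell(v)$ for all $t \in K$.} By Lemma \ref{codistance}(a) there are $p \in D_{r_K}(y)$ and $p' \in D_{r_K}(y')$ with $\delta(z,p) = vr_K = \delta(z',p')$. Since $\ell(r_Kv^{-1}) = \ell(r_K) + \ell(v)$, Lemma \ref{codistance}(b) yields
\[ \delta(p,x) = r_K = \delta(p',\psi_+(x)) \]
for every $x$. As $(h_x,k_x)$ is twinned, both $k_x(p)$ and $p'$ are the projection of $\psi_+(x)$ onto $R_K(y')$. Thus $k_x(p) = p'$ for every $x$, and the maps $k_x$ agree on $R_K(y)$ by Proposition \ref{rigidity}.
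\end{proof}

\begin{corollary}\label{constant}
We have $k_x = k$ for all $x \in c_-\op$.
\end{corollary}
\begin{proof}
For $z \in \C_+$ put $X(z) = D_{\delta(z,c_-)}(z)$. By Proposition \ref{descent}, $x \mapsto k_x$ takes a single value $\kappa(z)$ on $X(z)$. Let $P \subseteq \C_+$ be an $s$-panel, let $z = \proj_P c_-$ and let $z_1 \in P \setminus \{z\}$. Then $\delta(z,c_-) = s\,\delta(z_1,c_-)$ is longer than $\delta(z_1,c_-)$, so $X(z_1) \subseteq X(z)$ by (B1). Hence $\kappa$ is constant on each panel, and therefore on $\C_+$. For $x \in c_-\op$ we have $X(x) = \{x\}$, and so $k_x = \kappa(x) = \kappa(c_+) = k$.
\end{proof}

\subsection*{Proof of the main result}

\begin{theorem}\label{main}
The map $\psi = \psi_+ \cup k$ is an isometry from $\C_+ \cup E_2(c_-)$ onto $\C_+' \cup E_2(c_-')$ which extends $\phi$.
\end{theorem}
\begin{proof}
By Lemmas \ref{system} and \ref{local}, the maps $\psi_+: \C_+ \to \C_+'$ and $k: E_2(c_-) \to E_2(c_-')$ are isometries, and $\psi$ extends $\phi$. It remains to compare codistances. Fix $J$ and $b \in R_J(c_-)$.

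Let $a \in b\op$. The residues $R_J(a)$ and $R_J(c_-)$ are opposite, so $R_J(a)$ contains some $x \in c_-\op$ by Lemma \ref{codistance}(d). By Corollary \ref{constant}, the pair $(h_x,k)$ is twinned. Hence $\delta(\psi_+(a),k(b)) = \delta(h_x(a),k(b)) = \delta(a,b) = 1$. This shows that $\psi_+(b\op) \subseteq k(b)\op$.

Now let $z \in \C_+$ be arbitrary and put $v = \delta(z,b)$. By Lemma \ref{codistance}(c) we have $D_v(z) \subseteq b\op$, and therefore $D_v(\psi_+(z)) = \psi_+(D_v(z)) \subseteq k(b)\op$. The same lemma, applied in $\Delta'$, gives $\delta(\psi_+(z),k(b)) = v$.
\end{proof}

\end{document}
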